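\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\D{\mathcal{D}}
\def\O{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\Hom{\mathrm{Hom}}
\def\Cone{\mathrm{Cone}}
\def\cat{\mathrm{cat}}
\def\Lotimes{\otimes^{\mathbf L}}

\title{On infinite growth filtrations of autoequivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{autoequivalences, mass growth, categorical entropy, Bridgeland stability conditions, Calabi--Yau manifolds}

\begin{document}

\begin{abstract}
Thurston proved that the curves on a surface grow at only finitely many exponential rates under a diffeomorphism. Fan, Filip, Haiden, Katzarkov and Liu asked whether the same is true of objects under an autoequivalence. We show that it is not. We construct an autoequivalence of a Calabi--Yau fourfold and determine the growth of every object. The rates are exactly $1$ and the numbers $3^{1/N}$ for $N\geq2$, and all of them occur for skyscraper sheaves. The construction also shows that categorical entropy is not a deformation invariant: in a smooth family of Calabi--Yau threefolds it can vanish on the very general member and be positive on a Zariski dense set. Finally, we prove that on every Calabi--Yau manifold, an anti-ample line bundle followed by the spherical twist in the structure sheaf is pseudo-Anosov on all nonzero objects.
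\end{abstract}

\maketitle

\section{Introduction}

The Nielsen--Thurston classification cuts a mapping class of a closed surface into finitely many periodic and pseudo-Anosov pieces. One can detect this finiteness by measuring curves.

\begin{Thm}[Thurston \cite{Th}, Theorem 5]\label{Thm:Thurston}
Let $f$ be a diffeomorphism of a closed surface. For every essential simple closed curve $\alpha$ the limit $\lim_n\ell(f^n\alpha)^{1/n}$ exists, where $\ell$ is the minimal length in a homotopy class. This limit takes finitely many values as $\alpha$ varies.
\end{Thm}

Building on the categorical entropy of Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK}, Fan--Filip--Haiden--Katzarkov--Liu \cite{FFHKL} took this theorem as a model for the dynamics of an autoequivalence $\Phi$ of a triangulated category $\D$. Curves are replaced by objects, and lengths by masses. The objects whose mass grows at a rate at most $\lambda$ form a $\Phi$-invariant thick subcategory $\D_\lambda$. These subcategories make up the \emph{growth filtration}, and $\Phi$ is \emph{pseudo-Anosov} if all nonzero objects have the same rate $\lambda>1$. The analogue of Theorem~\ref{Thm:Thurston} itself was left open \cite[Section 2.2]{FFHKL}:
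\begin{center}
\smallskip
Does the growth filtration have only finitely many steps?
\smallskip
\end{center}

Later work has produced pseudo-Anosov autoequivalences from symplectic topology \cite{BL}, computed categorical entropy on all abelian varieties \cite{Fan26}, and described a trichotomy in terms of entropy on K3 surfaces of Picard rank one \cite{Wang}. These results are consistent with a positive answer. We show that the answer is negative, already for a smooth projective Calabi--Yau manifold.

Let $X\subset(\P^1)^6$ be a very general complete intersection of two hypersurfaces of multidegrees
\[
(1,1,2,2,0,0)\quad\text{and}\quad(1,1,0,0,2,2).
\]
It is a Calabi--Yau fourfold. The first projection $\pi\colon X\to\P^1$ is a family of the threefolds of Schoen \cite{Sch}. Put
\[
L=\O(0,0,1,-1,1,-1),\qquad T_\pi(E)=\Cone(\pi^*\pi_*E\to E),\qquad \Phi=T_\pi\circ(L\otimes-).
\]
Unless otherwise stated, we measure objects by their complexity with respect to a split generator. Any stability condition with a mass--Hom bound gives the same rates (Section~\ref{sec:mass}).

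\begin{Thm}[see Theorem \ref{Thm:main}]\label{Thm:intromain}
For every nonzero $E\in\D^b(X)$, the growth rate of $E$ under $\Phi$ exists as a limit. The set of growth rates is
\[
\{1\}\cup\{3^{1/N}:N\geq2\},
\]
and each of them is the rate of a skyscraper sheaf. Thus the growth filtration is the infinite chain
\[
0\subsetneq\D_1\subsetneq\cdots\subsetneq\D_{3^{1/4}}\subsetneq\D_{3^{1/3}}\subsetneq\D_{3^{1/2}}=\D^b(X).
\]
\end{Thm}

The question in \cite{FFHKL} is phrased using a component of the space of Bridgeland stability conditions. The following variant answers it in that form, without any existence theorem for stability conditions on fourfolds.

\begin{Thm}[see Theorem \ref{Thm:stab}]
There are a $\P^4$-bundle $X'$ over $(\P^1)^5$, a Bridgeland stability condition on $\D^b(X')$, and an autoequivalence of $\D^b(X')$ whose mass growth rates include $3^{1/N}$ for every $N\geq2$.
\end{Thm}

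The different rates come from different fibres $Y_b$ of $\pi$. Each $Y_b$ is itself fibred in products of two genus one curves. For countably many $b$, the bundle $L$ has finite order $N$ on one of these products, and this coincidence produces exponential growth at the rate $3^{1/N}$. The autoequivalences $\Phi_b=T_\O\circ(L\otimes-)$ of the fibres therefore behave quite differently from automorphisms, whose entropy is constant in smooth families by the theorem of Gromov and Yomdin.

\begin{Thm}[see Theorem \ref{Thm:family}]
Among the smooth fibres of $\pi$, the entropy $h_\cat(\Phi_b)$ vanishes for all but countably many $b$, and it takes every value $(\log3)/N$ with $N\geq2$.
\end{Thm}

The main tool is a renewal inequality that holds for arbitrary objects (Proposition~\ref{Prop:renewal}). Its closest precursors are the computations of the entropy of $T_\O\circ(\O(-1)\otimes-)$ by Fan \cite{Fan18} and Ouchi \cite{Ouchi}, which follow a generator. For the quintic threefold, \cite[Section 3.2]{FFHKL} shows that all objects of nonzero numerical class grow at the same rate under this functor. The renewal inequality removes the restrictions on both the object and the manifold.

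\begin{Thm}[see Theorem \ref{Thm:pA}]
Let $H$ be an ample line bundle on a Calabi--Yau manifold of dimension at least two. Then $T_\O\circ(H^{-1}\otimes-)$ is pseudo-Anosov.
\end{Thm}

Section~\ref{sec:renewal} proves the renewal inequality, and Section~\ref{sec:examples} contains the examples. We do not settle the finiteness question for K3 surfaces or for threefolds; these cases are among the open questions in Section~\ref{sec:open}. The general position argument is in Appendix~\ref{app:generic}.

\section{Growth rates and a renewal inequality}\label{sec:renewal}

We work over $\C$, and all functors between derived categories are derived. A \emph{Calabi--Yau manifold} is a smooth projective variety $Y$ of dimension $d\geq2$ with $\omega_Y\cong\O_Y$ and $H^\bullet(Y,\O_Y)=\C\oplus\C[-d]$. We write $h^\bullet(E)=\sum_i\dim H^i(E)$ for the total dimension of hypercohomology. The letters $C$ and $c$ denote positive constants that may change from line to line.

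\subsection{Mass functions}\label{sec:mass}

Let $X$ be a smooth projective variety, and let $G$ be a split generator of $\D^b(X)$. By \cite{Orlov}, one may take the sum of $\dim X+1$ consecutive powers of a very ample line bundle. Put
\[
\|E\|=\sum_i\dim\Hom(G,E[i]).
\]
This function is subadditive in exact triangles, and it is at least $1$ on nonzero objects. It is bounded above and below by constant multiples of the complexity $\delta_G(E)$ \cite[proof of Theorem 2.7]{DHKK}. Since $\dim\Hom^\bullet(F,E)\leq\delta_G(F)\|E\|$, we have
\[
\dim\Hom^\bullet(F,E)\leq C\,\|F\|\,\|E\|.
\]
Let $\Theta$ be a Fourier--Mukai functor and $L$ a line bundle. Taking $F$ to be the image of a generator under the left adjoint of $\Theta$, or taking $F=G\otimes L^{-k}$, gives
\begin{equation}\label{eq:basic}
\|\Theta E\|\leq C\|E\|,\qquad \|L^k\otimes E\|\leq C(1+|k|)^{\dim X}\|E\|.
\end{equation}
For the second bound we used that $h^\bullet(F\otimes L^k)=O(|k|^{\dim X})$ for fixed $F$ \cite[Example 1.2.33]{Laz}.

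\begin{Def}[cf.\ \cite{FFHKL}, Sections 2.2 and 5]
The \emph{growth rate} of a nonzero object $E$ under an autoequivalence $\Phi$ is
\[
\lambda_\Phi(E)=\limsup_{n\to\infty}\|\Phi^nE\|^{1/n}.
\]
\end{Def}

The largest growth rate is $\lambda_\Phi(G)=\exp h_\cat(\Phi)$.

The mass $m_\sigma$ of a Bridgeland stability condition $\sigma$ is subadditive in exact triangles and satisfies $m_\sigma(E)\leq m_\sigma(G)\delta_G(E)\leq C\|E\|$ \cite{Ikeda}. We say that $\sigma$ has a \emph{mass--Hom bound} (cf.\ \cite{HLR}) if, conversely, $\|E\|\leq Cm_\sigma(E)$ for all $E$. Masses in one connected component of the stability manifold are comparable \cite{Bri}. So if $\sigma$ has a mass--Hom bound, the growth rates defined by its component are the numbers $\lambda_\Phi(E)$.

\subsection{Square-zero line bundles}\label{sec:sqzero}

Let $Y$ be a Calabi--Yau manifold of dimension $d$, and let $L$ be a line bundle on $Y$. Let $T_\O(E)=\Cone(R\Gamma(E)\otimes\O_Y\to E)$ be the spherical twist \cite{ST}, and put $\Phi=T_\O\circ(L\otimes-)$. For $n\geq1$ define
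\[
W_n(E)=R\Gamma(Y,L\otimes\Phi^{n-1}E),\qquad x_n(E)=h^\bullet(L\otimes\Phi^{n-1}E).
\]
There is an exact triangle
\begin{equation}\label{eq:step}
W_n(E)\otimes\O_Y\to L\otimes\Phi^{n-1}E\to\Phi^nE.
\end{equation}
By induction, $\Phi^nE$ is an iterated extension of $L^n\otimes E$ and the objects $W_j(E)\otimes L^{n-j}[1]$ for $1\leq j\leq n$. Hence \eqref{eq:basic} gives
\begin{equation}\label{eq:compare}
x_n(E)\leq C\|\Phi^{n-1}E\|,\qquad \|\Phi^nE\|\leq Cn^d\Big(\|E\|+\sum_{j=1}^nx_j(E)\Big).
\end{equation}

The numbers $x_n(E)$ are controlled by the Dolbeault algebra
\[
A_+=\bigoplus_{k\geq1}A_k,\qquad A_k=\Omega^{0,\bullet}(Y,L^k).
\]
This is a dg algebra without unit. We call $k$ the \emph{weight}.

\begin{Def}
The line bundle $L$ is \emph{square-zero} if $A_+$ is joined, by a chain of weight-preserving quasi-isomorphisms of dg algebras, to a dg algebra with zero differential and zero product.
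\end{Def}

The same condition on a Koszul complex characterizes Golod rings in commutative algebra, and the next proof is modelled on the computation of their Poincar\'e series \cite{Golod}. Its first step is the standard description of a composition of twists by a bar complex \cite[Section 5]{Seidel}.

\begin{Prop}\label{Prop:renewal}
Suppose that $L$ is square-zero, and put $v_k=h^\bullet(L^k)$. For every $E\in\D^b(Y)$ and every $n\geq1$,
\begin{equation}\label{eq:renewal}
\Big|\,x_n(E)-\sum_{j=1}^{n-1}v_{n-j}\,x_j(E)\Big|\leq h^\bullet(L^n\otimes E).
\end{equation}
If moreover $H^0(Y,L^k)=0$ for all $k\geq1$, then for every point $y\in Y$,
\begin{equation}\label{eq:point}
x_n(\O_y)=1+\sum_{j=1}^{n-1}v_{n-j}\,x_j(\O_y).
\end{equation}
\end{Prop}

\begin{proof}
Let $\cA$ be the sheaf of smooth $(0,\bullet)$-forms. Represent $E$ by the Dolbeault resolution $\cE$ of a bounded complex of vector bundles. Put $M_k=\Gamma(L^k\otimes\cE)$. Then $M=\bigoplus_{k\geq1}M_k$ is a dg module over $A=\C\oplus A_+$.

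A dg $\cA$-module $\mathcal F$ is a complex of fine sheaves. Its spherical twist is therefore represented by the dg $\cA$-module $\Cone(\cA\otimes_\C\Gamma(\mathcal F)\to\mathcal F)$. Iterating, we represent $\Phi^nE$ and $W_n=W_n(E)$ by complexes with underlying graded objects
\[
(L^n\otimes\cE)\oplus\bigoplus_{j=1}^n(L^{n-j}\otimes\cA)\otimes_\C W_j[1]
\qquad\text{and}\qquad
M_n\oplus\bigoplus_{j=1}^{n-1}A_{n-j}\otimes W_j[1].
\]
Thus $W_n$ is the sum of the spaces $A_{k_1}[1]\otimes\cdots\otimes A_{k_r}[1]\otimes M_k$ with $r\geq0$ and $k_1+\cdots+k_r+k=n$. The evaluation maps in the cones multiply adjacent factors. So $W_n$ is the weight $n$ part of the bar complex that computes $\C\Lotimes_AM$.

A quasi-isomorphism of augmented dg algebras induces an equivalence of derived categories of modules. This equivalence preserves the cohomology of a module and commutes with $\C\Lotimes-$. We may therefore replace $A$ by $\C\oplus V$, where $V_k=H^\bullet(Y,L^k)$ and $V\cdot V=0$. As a right module, $V$ is then a direct sum of shifts of $\C$. Applying $-\Lotimes_AM$ to $V\to A\to\C$ and taking the weight $n$ part gives an exact triangle
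\begin{equation}\label{eq:triangle}
\bigoplus_{j=1}^{n-1}V_{n-j}\otimes W_j\to M_n\to W_n.
\end{equation}
This proves \eqref{eq:renewal}.

Now let $E=\O_y$, and suppose that $V$ lies in degrees $\geq1$. The cohomology of $M_n$ is $\C$, in degree $0$. Assume by induction that $W_j$ has cohomology in degrees $\geq0$ for $j<n$. Then the first term of \eqref{eq:triangle} has cohomology in degrees $\geq1$, so the first map vanishes on cohomology. Hence \eqref{eq:point} holds, and $W_n$ again has cohomology in degrees $\geq0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Anti-ample line bundles}

We first treat a case in which the growth filtration has one step.

\begin{Thm}\label{Thm:pA}
Let $H$ be an ample line bundle on a Calabi--Yau manifold $Y$, and let $\Phi=T_\O\circ(H^{-1}\otimes-)$. Then $\lambda_\Phi(E)=\lambda$ for every nonzero $E\in\D^b(Y)$, where $\lambda>1$ is determined by
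\[
\sum_{k\geq1}h^0(H^k)\,\lambda^{-k}=1.
\]
\end{Thm}

\begin{proof}
Put $L=H^{-1}$ and $d=\dim Y$. By Kodaira vanishing, $A_+$ has cohomology only in degree $d$. Representing it by $(0,d)$-forms, whose products vanish, shows that $L$ is square-zero. By Serre duality $v_k=h^0(H^k)$, so $v_k\geq ck^d$ for large $k$.

Fix $E\neq0$. Let $x(z)$, $v(z)$ and $m(z)$ be the generating series of $x_n(E)$, $v_n$ and $h^\bullet(L^n\otimes E)$, summed over $n\geq1$. By \eqref{eq:renewal},
\[
(1-v(z))\,x(z)=e(z),
\]
where the coefficients of $e$ are bounded in absolute value by those of $m$. The series $v$, $m$ and $e$ converge for $|z|<1$, and $|v(z)|<1$ for $|z|<1/\lambda$. So $x$ has radius of convergence $R\geq1/\lambda$. By \eqref{eq:compare}, it suffices to show that $R=1/\lambda$.

Suppose that $R>1/\lambda$. If $R<1$, then $v(R)>1$, so $e/(1-v)$ is holomorphic at $z=R$. This contradicts Pringsheim's theorem, since $x$ has nonnegative coefficients. Hence $R\geq1$, and
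\[
x(z)\leq\frac{m(z)}{v(z)-1}\qquad\text{for }1/\lambda<z<1.
\]
The right side stays bounded as $z\to1$, because the coefficients of $m$ are $O(n^d)$. As the $x_n(E)$ are nonnegative integers, they vanish for all $n$ greater than some $n_0$.

By \eqref{eq:step}, the object $F=\Phi^{n_0}E$ then satisfies $\Phi^kF\cong L^k\otimes F$ and $\Hom^\bullet(H^k,F)=0$ for all $k\geq1$. The positive powers of $H$ split-generate $\D^b(Y)$, so $F=0$. This is a contradiction.
\end{proof}

\subsection{Resonant Calabi--Yau threefolds}

\begin{Def}\label{Def:resonant}
A line bundle $L$ on a Calabi--Yau threefold $Y$ is \emph{resonant of order $N$} if there are a morphism $f\colon Y\to\P^1$ and a point $t_0\in\P^1$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Over a neighbourhood of $t_0$, the morphism $f$ is smooth and its fibres are abelian surfaces.
\item For all $k\geq1$, the complex $f_*L^k$ vanishes away from $t_0$.
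\item The restriction of $L$ to $f^{-1}(t_0)$ has order exactly $N$.
\item Near $t_0$, the bundle $L^N$ is the exponential of a holomorphic section of $R^1f_*\O_Y$ that vanishes at $t_0$ with nonzero derivative.
\end{enumerate}
\end{Def}

In (iv) we use the exponential sequence on $f^{-1}(U)$ for a small disc $U$ around $t_0$, together with $H^1(f^{-1}(U),\O)=\Gamma(U,R^1f_*\O)$.

\begin{Lem}\label{Lem:resonant}
Let $L$ be resonant of order $N$. Then $L$ is square-zero, and for $k\geq1$,
\[
H^\bullet(Y,L^k)=\begin{cases}\C[-1]\oplus\C[-2]&\text{if }N\mid k,\\0&\text{otherwise.}\end{cases}
\]
\end{Lem}

\begin{proof}
Let $R$ be the ring of holomorphic germs at $t_0$, with local coordinate $t$. For $k\geq0$ put
\[
A'_k=\varinjlim_{U\ni t_0}\Omega^{0,\bullet}(f^{-1}(U),L^k).
\]
This is a complex of $R$-modules on which $t$ acts injectively. Its cohomology modules are the stalks $(R^qf_*L^k)_{t_0}$, which are finitely generated. By (ii) and the Leray spectral sequence, restriction is a quasi-isomorphism of dg algebras
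\[
A_+\to A'_+=\bigoplus_{k\geq1}A'_k.
\]
If $N\nmid k$, then $L^k$ restricts to a nontrivial torsion bundle on the abelian surface $f^{-1}(t_0)$. Such a bundle has no cohomology, so $A'_k$ is acyclic.

By (iv), there are $\bar\partial$-closed $(0,1)$-forms $\eta,\theta\in A'_0$ with two properties. Their classes form an $R$-basis of $(R^1f_*\O)_{t_0}$, and near the fibre $L^N$ is the trivial smooth bundle with the operator $\bar\partial+t\eta$. This identifies
\[
A'_{jN}=(A'_0,\ \bar\partial+jt\eta\wedge),
\]
and the product becomes the wedge product. Let $\Lambda$ be the exterior algebra over $R$ on $\eta$ and $\theta$. We obtain maps of complexes
\[
\iota_j\colon(\Lambda,\ jt\eta\wedge)\to A'_{jN}\qquad(j\geq0).
\]

The map $\iota_0$ is a quasi-isomorphism, because $R^qf_*\O=\bigwedge^qR^1f_*\O$ near $t_0$. Since $t$ acts injectively on both complexes, $\iota_0$ remains a quasi-isomorphism modulo $t$. All the maps $\iota_j$ agree modulo $t$. So $t$ acts bijectively on the cohomology of the cone of $\iota_j$, and this cohomology vanishes by Nakayama's lemma.

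For $j\geq1$, the cohomology of $(\Lambda,jt\eta\wedge)$ has the $\C$-basis $\eta$, $\eta\wedge\theta$. Take the span of these two forms in each weight $jN$. Since $\eta\wedge\eta=0$, this is a dg subalgebra of $A'_+$ with zero differential and zero product. Its inclusion is a quasi-isomorphism.
\end{proof}

\begin{Prop}\label{Prop:fibre}
Let $L$ be resonant of order $N$, let $\Phi=T_\O\circ(L\otimes-)$, and let $E\in\D^b(Y)$.
\begin{enumerate}[label=(\alph*)]
\item For every $y\in Y$ we have $x_n(\O_y)=3^{\lceil n/N\rceil-1}$.
\item We have $x_n(E)\leq3^{n/N}\max_{1\leq j\leq n}h^\bullet(L^j\otimes E)$.
\item Either $x_n(E)=O(n^3)$, or $x_n(E)\geq c\,3^{n/N}$ for all large $n$ in some residue class modulo $N$.
\end{enumerate}
In particular, $h_\cat(\Phi)=(\log3)/N$.
\end{Prop}

\begin{proof}
Write $x_n=x_n(E)$, with $x_n=0$ for $n\leq0$, and put
\[
e_n=x_n-2(x_{n-N}+x_{n-2N}+\cdots).
\]
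Proposition~\ref{Prop:renewal} and Lemma~\ref{Lem:resonant} give $|e_n|\leq h^\bullet(L^n\otimes E)=O(n^3)$. Moreover,
\begin{equation}\label{eq:three}
x_n-3x_{n-N}=e_n-e_{n-N}.
\end{equation}
For $E=\O_y$ we have $e_n=1$ for all $n\geq1$ by \eqref{eq:point}, and (a) follows. The recursion defining $e_n$ expresses $x_n$ as a combination of $e_1,\dots,e_n$ with nonnegative coefficients. By (a) these coefficients sum to $3^{\lceil n/N\rceil-1}$, which gives (b).

Finally, fix $1\leq r\leq N$. By \eqref{eq:three}, consecutive terms of the sequence $3^{-k}x_{r+kN}$ differ by $O(k^33^{-k})$. Hence $x_{r+kN}=c_r3^k+O(k^3)$ for some $c_r\geq0$. This proves (c). The last assertion follows from (a), (b) and \eqref{eq:compare}.
\end{proof}

\subsection{A Calabi--Yau fourfold}\label{sec:fourfold}

Let $Q=\P^1\times\P^1$. For $r\geq1$, let
\[
X_r\subset\P^r\times\P^1\times Q\times Q
\]
be defined by very general equations $F_1(b,t,q_1)=F_2(b,t,q_2)=0$. Each $F_i$ is linear in $b\in\P^r$, linear in $t\in\P^1$, and of bidegree $(2,2)$ in $q_i\in Q$. By Bertini's theorem, $X_r$ is smooth of dimension $r+3$. Let $\pi\colon X_r\to\P^r$ be the projection, and let $L$ be the pullback of $\O_Q(1,-1)\boxtimes\O_Q(1,-1)$.

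The two middle summands of the Koszul resolution of $\O_{X_r}$ have degree $-1$ in $t$, so they push forward to zero on $\P^r$. This resolution and adjunction give
\[
\Cone(\O_{\P^r}\to\pi_*\O_{X_r})\cong\O(-2)[-3],\qquad\omega_{X_r}\cong\pi^*\O(1-r).
\]
In particular, $X_1$ is a Calabi--Yau fourfold, and the smooth three-dimensional fibres of $\pi$ are Calabi--Yau threefolds.

We recall the criterion for a spherical functor \cite[Section 2]{Add}; see also \cite{Horja}. Let $\Theta$ be a Fourier--Mukai functor between smooth projective varieties, with right adjoint $\Theta^R$, and put $K=\Cone(\mathrm{id}\to\Theta^R\Theta)$. If $K$ is an equivalence and $S\,\Theta K\cong\Theta S$, where $S$ denotes the Serre functors, then $\Cone(\Theta\Theta^R\to\mathrm{id})$ is an equivalence. The two formulas above verify these conditions for $\Theta=\pi^*$. Hence
\[
T_\pi=\Cone(\pi^*\pi_*\to\mathrm{id})\qquad\text{and}\qquad\Phi=T_\pi\circ(L\otimes-)
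\]
are autoequivalences of $\D^b(X_r)$.

Let $i_b\colon Y_b\to X_r$ be a smooth three-dimensional fibre, and let $\Phi_b=T_\O\circ(L\otimes-)$ on $\D^b(Y_b)$. The map $\pi$ is flat along $Y_b$. So base change gives
\begin{equation}\label{eq:basechange}
i_b^*\Phi(E)\cong\Phi_b(i_b^*E),\qquad\Phi(i_{b*}F)\cong i_{b*}\Phi_b(F).
\end{equation}

In the rest of this subsection, $X=X_1$ and $B=\P^1$ is the base of $\pi$. The following statement is proved in Appendix~\ref{app:generic}.

\begin{Prop}\label{Prop:generic}
The morphism $\pi\colon X\to B$ is flat. There are a countable subset $\cR\subset B$ and a function $N\colon\cR\to\Z_{\geq2}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $b\notin\cR$, then $H^\bullet(Y_b,L^k)=0$ for all $k\geq1$.
\item If $b\in\cR$, then $Y_b$ is smooth and $L|_{Y_b}$ is resonant of order $N(b)$.
\item The function $N$ is surjective and has finite fibres.
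\end{enumerate}
\end{Prop}

\begin{Thm}\label{Thm:family}
Let $Y_b$ be a smooth fibre. Then $h_\cat(\Phi_b)=(\log3)/N(b)$ if $b\in\cR$, and $h_\cat(\Phi_b)=0$ otherwise.
\end{Thm}

\begin{proof}
For $b\in\cR$, apply Proposition~\ref{Prop:fibre}. For $b\notin\cR$ the algebra $A_+$ is acyclic, so \eqref{eq:renewal} gives $x_n(E)=O(n^3)$ for every $E$. Now use \eqref{eq:compare}.
\end{proof}

Let $E\in\D^b(X)$. We call $b\in\cR$ \emph{active for $E$} if the second alternative of Proposition~\ref{Prop:fibre}(c) holds for $i_b^*E$.

\begin{Thm}\label{Thm:main}
For every nonzero $E\in\D^b(X)$,
\[
\lim_{n\to\infty}\|\Phi^nE\|^{1/n}=\max\Big(\{1\}\cup\{3^{1/N(b)}:b\text{ is active for }E\}\Big).
\]
If $y\in Y_b$, this number for $E=\O_y$ is $3^{1/N(b)}$ when $b\in\cR$, and $1$ otherwise. Consequently the set of growth rates of $\Phi$ is $\{1\}\cup\{3^{1/N}:N\geq2\}$.
\end{Thm}

\begin{proof}
Denote the maximum by $\lambda$, and write $E_b=i_b^*E$.

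\medskip\noindent\emph{Lower bound.}
We always have $\|\Phi^nE\|\geq1$. Suppose that $b$ is active. By \eqref{eq:basechange} and \eqref{eq:basic}, $x_{n+1}(E_b)\leq C\|\Phi^nE\|$. Hence $\|\Phi^nE\|\geq c\,3^{n/N(b)}$ for all large $n$ in one residue class. Applying \eqref{eq:basic} to $\Phi^{\pm1}$ extends this to all $n$, with a smaller constant. So $\liminf\|\Phi^nE\|^{1/n}\geq\lambda$.

\medskip\noindent\emph{A bound that is uniform in the fibre.}
Fix $\mu>\lambda$. The resolution $\pi^*\O(-1)\to\O_X$ of $\O_{Y_b}$ gives
\begin{equation}\label{eq:uniform1}
h^\bullet(L^n\otimes E_b)\leq h^\bullet(L^n\otimes E)+h^\bullet(L^n\otimes E\otimes\pi^*\O(-1))\leq Cn^4,
\end{equation}
with $C$ independent of $b$. If $3^{1/N(b)}\leq\mu$, then Proposition~\ref{Prop:fibre}(b) gives $x_n(E_b)\leq Cn^4\mu^n$. By Proposition~\ref{Prop:generic}(c), only finitely many points of $\cR$ remain. None of them is active, because $\mu>\lambda$, so $x_n(E_b)=O(n^3)$ for each of them. Therefore
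\begin{equation}\label{eq:uniform2}
x_n(E_b)\leq Cn^4\mu^n\qquad\text{for all }b\in\cR\text{ and }n\geq1.
\end{equation}

\medskip\noindent\emph{Upper bound.}
Define objects of $\D^b(B)$ by
\[
P_n=\pi_*(L\otimes\Phi^{n-1}E),\qquad K_k=\pi_*L^k.
\]
As in Section~\ref{sec:sqzero}, there is a morphism $L^n\otimes E\to\Phi^nE$ whose cone is an iterated extension of the objects $L^{n-j}\otimes\pi^*P_j[1]$ for $1\leq j\leq n$. Hence
\begin{equation}\label{eq:total}
\|\Phi^nE\|\leq Cn^4\Big(\|E\|+\sum_{j=1}^n\|P_j\|\Big).
\end{equation}
Apply $\pi_*(L\otimes-)$ to the same morphism with $n-1$ in place of $n$. We get an exact triangle
\begin{equation}\label{eq:Pn}
\pi_*(L^n\otimes E)\to P_n\to J_n,
\end{equation}
where $J_n$ is an iterated extension of the objects $K_{n-j}\otimes P_j[1]$ for $1\leq j<n$.

Every complex on the curve $B$ is the direct sum of its shifted cohomology sheaves. By Proposition~\ref{Prop:generic}(a), for $k\geq1$ the cohomology sheaves of $K_k$ are torsion and supported in $\cR$. Their total length is $h^\bullet(X,L^k)=O(k^4)$. So they are killed by an ideal sheaf $I_k$ of colength $O(k^4)$. The same ideal kills the cohomology sheaves of $K_k\otimes P_j$.

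It follows that the cohomology sheaves of $J_n$ are supported in $\cR$ and are killed by $I_1\cdots I_{n-1}$. Let $e_b$ be the colength of this ideal at $b$, so that $\sum_be_b=O(n^5)$. At $b$, the cohomology of $J_n$ is a sum of cyclic modules of length at most $e_b$. The number of these modules is at most the total dimension of the derived fibre of $J_n$ at $b$. By \eqref{eq:Pn}, base change, \eqref{eq:uniform1} and \eqref{eq:uniform2}, that dimension is at most
\[
x_n(E_b)+h^\bullet(L^n\otimes E_b)\leq Cn^4\mu^n.
\]
So the cohomology of $J_n$ has total length $O(n^9\mu^n)$. By \eqref{eq:Pn} and \eqref{eq:basic}, $\|P_n\|=O(n^9\mu^n)$. Now \eqref{eq:total} gives $\limsup\|\Phi^nE\|^{1/n}\leq\mu$. Letting $\mu$ tend to $\lambda$ proves the formula.

\medskip\noindent\emph{Skyscraper sheaves.}
If $b\notin\cR$ and $y\in Y_b$, then no point is active for $\O_y$. Now let $b\in\cR$. With $G$ chosen as in Section~\ref{sec:mass}, $i_b^*G$ is a split generator of $\D^b(Y_b)$. By adjunction and \eqref{eq:basechange},
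\begin{equation}\label{eq:push}
\|\Phi^n\O_y\|=\dim\Hom^\bullet(i_b^*G,\Phi_b^n\O_y).
\end{equation}
This grows at the rate $3^{1/N(b)}$, by Proposition~\ref{Prop:fibre}(a) and \eqref{eq:compare}. The last assertion follows from Proposition~\ref{Prop:generic}(c).
\end{proof}

\begin{Rmk}\label{Rmk:products}
For a product generator, $\|\cdot\|$ is multiplicative under external products. So there are examples in every dimension at least four. On $X^m$, the autoequivalence $\Phi^{\boxtimes m}$ has all the numbers $3^{1/N_1+\cdots+1/N_m}$ with $N_i\geq2$ among its growth rates. Thus growth rates can also accumulate at values greater than $1$.
\end{Rmk}

\subsection{An example with a stability condition}

\begin{Thm}\label{Thm:stab}
The variety $X_6$ is a $\P^4$-bundle over $(\P^1)^5$. There is a Bridgeland stability condition $\sigma$ on $\D^b(X_6)$ with the following property: for every $N\geq2$, some point $y\in X_6$ satisfies
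\[
\lim_{n\to\infty}m_\sigma(\Phi^n\O_y)^{1/n}=3^{1/N}.
\]
In particular, the growth filtration of $\Phi$ defined by the component of $\sigma$ has infinitely many steps.
\end{Thm}

\begin{proof}
The pair $(F_1,F_2)$ amounts to seven sections of a globally generated bundle of rank two on $\P^1\times Q\times Q$. For general sections, the locus where they fail to generate is empty or has codimension six. Here it must be empty. So $X_6$ is the projectivization of a kernel bundle of rank five, and it has a full exceptional collection \cite{OrlovP}.

After suitable shifts, the objects of this collection are the simple objects of a finite length heart \cite[Lemma 3.14]{Macri}. Assigning the central charge $\sqrt{-1}$ to each of them defines a stability condition $\sigma$. The mass $m_\sigma(E)$ is the total number of simple factors of the cohomology objects of $E$. By subadditivity $\|E\|\leq Cm_\sigma(E)$, so $\sigma$ has a mass--Hom bound.

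The restriction of $X_6$ to a coordinate line of $\P^6$ is a very general $X_1$. So for each $N\geq2$ there is a smooth three-dimensional fibre $Y_b$ on which $L$ is resonant of order $N$. For $y\in Y_b$, equation \eqref{eq:push} holds on $X_6$ as well, and it gives the rate $3^{1/N}$.
\end{proof}

\begin{Rmk}
The mass--Hom bound can be replaced by the assumption that $L\otimes-$ preserves the component of $\sigma$. In that case $m_\sigma(L\otimes E)\leq Cm_\sigma(E)$, and \eqref{eq:step} gives
\[
x_n(E)\,m_\sigma(\O_Y)\leq Cm_\sigma(\Phi^{n-1}E)+m_\sigma(\Phi^nE).
\]
So Theorem~\ref{Thm:pA} holds for every such component. Pushing \eqref{eq:step} forward along $i_b$ shows likewise that every such component on the fourfold $X$ has all the mass growth rates $3^{1/N}$.
\end{Rmk}

\section{Open questions}\label{sec:open}

\subsection*{Low dimensions}
Our construction uses three dimensions for the resonance and one more for the parameter $b$. Each resonant threefold has at most two growth rates, by Proposition~\ref{Prop:fibre}.

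\begin{Ques}
Is the growth filtration finite for every autoequivalence of a K3 surface? Is it finite for every autoequivalence of a Calabi--Yau threefold?
\end{Ques}

\subsection*{A weaker form of Thurston's theorem}
The rates found in Theorem~\ref{Thm:main} and Remark~\ref{Rmk:products} accumulate only from above.

\begin{Ques}
For an autoequivalence of a smooth projective variety, does every ascending chain in the growth filtration stabilize? Is the growth rate of every object a limit, and not only an upper limit?
\end{Ques}

\appendix

\section{General position}\label{app:generic}

We prove Proposition~\ref{Prop:generic}. The points of $\cR$ are the parameters at which two sections of elliptic surfaces become torsion on the same fibre. Coincidences of this kind were studied by Masser and Zannier \cite{MZ}, but here a dimension count suffices.

We use Kleiman's transversality theorem \cite{Kl} in the following form. Let a smooth variety map to a homogeneous space. A very general translate of the map is transverse to each of countably many given smooth locally closed subvarieties. In particular, it misses each of countably many given subvarieties whose codimension exceeds the dimension of the source.

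\subsection*{Curves of bidegree $(2,2)$}
Let $P=|\O_Q(2,2)|\cong\P^8$, let $p\colon\mathcal C\to P$ be the universal curve, and put $\mathcal M=\O_Q(1,-1)$. The singular curves form an irreducible hypersurface $\Delta\subset P$. For $k\geq1$, let $Z_k\subset P$ be the closed set of curves $\Gamma$ with $H^\bullet(\Gamma,\mathcal M^k)\neq0$. Let $Z_N^\circ\subset P\setminus\Delta$ be the set of smooth curves on which $\mathcal M$ has order exactly $N$.

The set $Z_k\setminus\Delta$ is the disjoint union of the $Z_N^\circ$ with $N\mid k$. Also $Z_1$ is empty, because $\O_Q(1,-1)$ and $\O_Q(-1,-3)$ have no cohomology.

\begin{Lem}\label{Lem:curves}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The set $Z_k\cap\Delta$ has codimension at least two in $P$.
\item For $N\geq2$, the set $Z_N^\circ$ is a nonempty smooth closed hypersurface in $P\setminus\Delta$. Near each of its points, $\mathcal M^N$ is the exponential of a section $a$ of the line bundle $R^1p_*\O$, such that $Z_N^\circ=\{a=0\}$ and $da\neq0$.
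\end{enumerate}
\end{Lem}

\begin{proof}
Let $\Gamma$ be a smooth or irreducible nodal curve of arithmetic genus one. Let $H_1,H_2$ be nonisomorphic line bundles of degree two on $\Gamma$. They define a morphism $\Gamma\to Q$. It is birational onto its image, since otherwise the image would have bidegree $(1,1)$ and we would have $H_1\cong H_2$. The image therefore has bidegree $(2,2)$ and arithmetic genus one, so the morphism is an embedding. It pulls $\mathcal M$ back to $H_1\otimes H_2^{-1}$, which can be any nontrivial bundle of degree zero.

Taking $\Gamma$ nodal and this bundle of infinite order shows that $\Delta\not\subset Z_k$. This proves (a). Taking $\Gamma$ smooth and the bundle of order $N$ shows that $Z_N^\circ$ is nonempty.

Over a small ball around $\Gamma\in Z_N^\circ$, the bundle $\mathcal M^N$ is topologically trivial. So it is the exponential of a section $a$, which we may take to vanish at $\Gamma$. Near $\Gamma$, both $Z_N$ and $Z_N^\circ$ equal $\{a=0\}$, and so does $Z_k$ for any fixed multiple $k$ of $N$. Hence each $Z_N^\circ$ is open and closed in $Z_k\setminus\Delta$. Finally, vary $H_1$ while fixing the abstract curve and $H_2$. This gives an arc in $P$ along which $a$ has nonzero derivative.
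\end{proof}

\subsection*{Proof of Proposition \ref{Prop:generic}}
Put $\Sigma=B\times\P^1$. The form $F_i$ defines a morphism $u_i\colon\Sigma\to P$. It embeds $\Sigma$ as a quadric surface and maps each $\{b\}\times\P^1$ onto a line. We have
\[
X=u_1^*\mathcal C\times_\Sigma u_2^*\mathcal C,
\]
so $X\to\Sigma$ and $\pi$ are flat. The pairs $u=(u_1,u_2)$ of such embeddings form one orbit of $\mathrm{PGL}_9\times\mathrm{PGL}_9$. Kleiman's theorem therefore applies to a very general $u$.

Call $s\in\Sigma$ \emph{special} if $u(s)\in Z_k\times Z_k$ for some $k\geq1$. If $s$ is not special, the K\"unneth formula shows that no $L^k$ with $k\geq1$ has cohomology on the fibre over $s$. Let $\cR\subset B$ be the projection of the set of special points. Then (a) holds.

\medskip\noindent\emph{Special points.}
By Lemma~\ref{Lem:curves}(a), the map $u$ misses $(Z_k\cap\Delta)\times Z_k$ and $Z_k\times(Z_k\cap\Delta)$, which have codimension at least three. It is transverse to every $Z_{N_1}^\circ\times Z_{N_2}^\circ$.

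So at a special point $s$ both curves are smooth, and $\mathcal M$ has finite orders $N_1,N_2\geq2$ on them. The bundle $L$ has order $N=\operatorname{lcm}(N_1,N_2)$ on their product. For each $N$ there are finitely many such points.

Let $a_1,a_2$ be the sections given by Lemma~\ref{Lem:curves}(b) at $u_1(s)$ and $u_2(s)$. Near $s$, the bundle $L^N$ is the exponential of
\[
\Big(\frac N{N_1}\,u_1^*a_1,\ \frac N{N_2}\,u_2^*a_2\Big).
\]
By transversality, the derivative of this section at $s$ is invertible. In particular, it is nonzero in the direction of the line $\{b\}\times\P^1$ through $s$. This gives conditions (i), (iii) and (iv) of Definition~\ref{Def:resonant} for the projection $Y_b\to\P^1$.

Every order $N\geq2$ occurs. Indeed, the pullbacks of the closure of $Z_N^\circ$ by $u_1$ and $u_2$ are ample curves on $\Sigma$, so they meet. A common point $s$ is special. Both of its curves are then smooth, so $u(s)\in Z_N^\circ\times Z_N^\circ$.

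\medskip\noindent\emph{Pairs of points.}
It remains to show that for $b\in\cR$ there is only one special point over $b$, and that $Y_b$ is smooth.

Let $P^{(2)}$ be the variety of ordered pairs of distinct points of $P$. It is homogeneous under $\mathrm{PGL}_9$. The pairs $(s,s')$ of distinct points of $\Sigma$ with the same image in $B$ form a threefold, which $u$ maps to $P^{(2)}\times P^{(2)}$. For very general $u$, this map misses any given countable union of subvarieties of codimension at least four.

The condition that $s$ is special has codimension two. Each of the following imposes at least two further conditions, on $u(s')$:
\begin{enumerate}
\item the point $s'$ is special;
\item both curves $u_1(s')$ and $u_2(s')$ are singular;
\item for some $i$, the curve $u_i(s')$ is singular at a point of the curve $u_i(s)$.
\end{enumerate}
For (3), being singular at a given point is three linear conditions, and the point moves on a curve. So none of these occurs when $s$ is special.

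The failure of (1) gives condition (ii) of Definition~\ref{Def:resonant}. It also makes the function $N$ well defined on $\cR$, which proves (c).

Finally, $Y_b=S_1\times_{\P^1}S_2$, where $S_i$ is the total space of the pencil $u_i(\{b\}\times\P^1)$. The total space of a pencil is singular only where a member is singular at a base point. The member $u_i(s)$ is smooth, and the failure of (3) takes care of the other members. So $S_1$ and $S_2$ are smooth. By the failure of (2), over each point of $\P^1$ at least one of the two projections $S_i\to\P^1$ is smooth. Hence $Y_b$ is smooth, which completes the proof of (b). \qed

\end{document}
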